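\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\DeclarePairedDelimiter\fat{\lVert}{\rVert}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\CS}{CS}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\co}{\colon\thinspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Higher generation and torsion in classifying spaces for commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
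The cosets of the abelian subgroups of a compact Lie group $G$ assemble into a space $E(2,G)$, which Antol\'in-Camarena, Gritschacher and Villarreal showed to be contractible only when $G$ is abelian. For every compact connected $G$ we determine the first non-vanishing homotopy group of $E(2,G)$, its rational cohomology, and the primes at which its homology has torsion. These primes are exactly the divisors of the order of the Weyl group. If $G$ is simple and simply connected, the Chern--Simons invariant identifies $\pi_3(E(2,G))$ with a cyclic group whose order is the Dynkin index. We also prove that a compact Lie group is abelian as soon as all of its principal bundles over finite complexes admit commuting transition functions.
\end{abstract}

\section{Introduction}

Abels and Holz \cite{AH} call a family of subgroups of a discrete group \emph{$n$-generating} if the poset of cosets of its members is $(n-1)$-connected. For the abelian subgroups of a Lie group $G$, the counterpart of this poset is the space $E(2,G)$ of Adem, Cohen and Torres-Giese \cite{ACT}. It is the realization of a simplicial space whose $n$-simplices are the tuples $(g_0,\dots,g_n)$ lying in one left coset of an abelian subgroup. Its quotient by left translation is the classifying space for commutativity $B(2,G)$, whose $n$-simplices form the space $C_n(G)$ of commuting $n$-tuples. There is a homotopy fiber sequence
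\[
E(2,G)\to B(2,G)\to BG\,.
\]

Antol\'in-Camarena, Gritschacher and Villarreal \cite{AGV} proved that a compact Lie group is abelian if and only if $\pi_i(E(2,G))=0$ for $i=1,2,4$. Our aim is to describe $E(2,G)$ when $G$ is not abelian, and there are two difficulties. First, $C_n(G)$ is usually disconnected. The component $C_n(G)_1$ of the trivial tuple consists of the tuples that lie in a torus, and the others are called \emph{exotic}. Discarding them gives subspaces $E(2,G)_1$ and $B(2,G)_1$, and the general calculations of \cite{AG,AGG} concern only these. Second, the integral homology has torsion, which has been computed for groups of small rank \cite{lowdim,Jana}.

For a compact connected Lie group $G$, let $T$ be a maximal torus, $W$ the Weyl group, $G'$ the commutator subgroup, and $\widetilde G=\widetilde G_1\times\dots\times\widetilde G_s$ the universal cover of $G'$, split into simple factors. Let $d_i$ be the least common multiple of the coroot integers of $\widetilde G_i$, also known as its Dynkin index:
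\[
\begin{array}{c|ccccc}
\widetilde G_i & SU(n),\ Sp(n) & Spin(n)\ (n\geqslant 7),\ \mathrm{G}_2 & \mathrm{F}_4,\ \mathrm{E}_6 & \mathrm{E}_7 & \mathrm{E}_8\\ \hline
d_i & 1 & 2 & 6 & 12 & 60
\end{array}
\]
The \emph{torsion primes} of $G$ are the prime divisors of $|\pi_1(G')|\,d_1\cdots d_s$. They all divide $|W|$, and they are the primes at which $H^*(G;\Z)$ has torsion \cite{Borel}.

\begin{samepage}
\begin{theorem}\label{thm:homotopy}
For a compact connected Lie group $G$ the space $E(2,G)$ is simply connected, and the following hold:
\begin{enumerate}[(1)]
\item $\pi_2(E(2,G))\cong\pi_1(G')$.
\item If $G'$ is simply connected, then $\pi_3(E(2,G))\cong\Z/d_1\oplus\dots\oplus\Z/d_s$. In general there is such an isomorphism after inverting $|\pi_1(G')|$.
\item If $E(2,G)$ is $3$-connected, then $\pi_4(E(2,G))\cong\Z^s$.
\end{enumerate}
\end{theorem}
\end{samepage}

This settles the higher generation problem for the abelian subgroups of a compact connected group. They are always $2$-generating. They are $3$-generating exactly when $\pi_1(G)$ is torsion-free, $4$-generating exactly when $H^*(G;\Z)$ is torsion-free, and $5$-generating exactly when $G$ is a torus. For example, $\pi_3(E(2,\mathrm{E}_8))\cong\Z/60$.

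\begin{samepage}
\begin{theorem}\label{thm:homology}
Let $G$ be a compact connected Lie group and $p$ a prime.
\begin{enumerate}[(1)]
\item The inclusion $E(2,G)_1\to E(2,G)$ is a $p$-local equivalence if and only if $p$ is not a torsion prime of $G$. The same holds for $B(2,G)_1\to B(2,G)$.
\item With coefficients in a field whose characteristic does not divide $|W|$,
\[
H^*(E(2,G))\cong(H^*(G/T)\otimes H^*(G/T))^W,\quad H^*(B(2,G))\cong(H^*(G/T)\otimes H^*(BT))^W.
\]
\item $H_*(E(2,G);\Z)$ has $p$-torsion if and only if $p$ divides $|W|$. For odd $p$ the same holds for $H_*(B(2,G);\Z)$.
\end{enumerate}
\end{theorem}
\end{samepage}

The last assertion fails at $p=2$, as the cohomology of $B(2,U(2))$ computed in \cite{lowdim} is torsion-free. Our methods also give the rational cohomology of $B(2,G)$ for disconnected $G$. By Proposition \ref{prop:exotic} it depends only on the identity component $G_0$.

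A principal bundle is \emph{transitionally commutative} if it has a trivializing cover whose transition functions commute wherever they are simultaneously defined. Over a finite complex this means that the classifying map lifts to $B(2,G)$ \cite[Theorem 2.2]{AG}. If $E(2,G)$ is contractible, every bundle has this property. The next result, which allows disconnected groups, therefore strengthens the contractibility criterion of \cite{AGV}.

\begin{theorem}\label{thm:bundles}
A compact Lie group $G$ is abelian if and only if every principal $G$-bundle over a finite CW complex is transitionally commutative.
\end{theorem}

These results have several precursors. Villarreal \cite{Vill} found $\pi_1(G')$ as a direct summand of $\pi_2(E(2,G))$. Part (3) of Theorem \ref{thm:homotopy} is read off from the calculation of $\pi_4(B(2,G)_1)$ by Adem, G\'omez and Gritschacher \cite{AGG}. For the identity components, the formulas in Theorem \ref{thm:homology} are due to Adem and G\'omez \cite{AG}, building on Baird \cite{Baird}. What is new there is that the exotic components contribute nothing. For $SU(2)$, bundles which are not transitionally commutative appear in \cite{lowdim}.

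Gritschacher and Hone \cite{GH} recently proved a conjecture of Kishimoto and Takeda, that for $n\geqslant 2$ the space $C_n(G)_1$ has $p$-torsion exactly when $p$ divides $|W|$. We borrow from them the idea of reducing to type $A_{p-1}$ by passing to fixed points. Their theorem does not formally imply ours, because torsion can cancel in a realization, as it does for $B(2,U(2))$. We take fixed points in a finite model of $E(2,G)$ on which $G\times G$ acts, and we treat type $A_{p-1}$ by a different argument. This model underlies all three theorems. In the last section we also answer \cite[Question 22]{AGV} for connected groups.

\section{A finite model for $E(2,G)$}\label{sec:model}

Let $G$ be a compact Lie group. By a \emph{family} $\cF$ we mean the set of all closed subgroups that are conjugate into one of finitely many given closed abelian subgroups. Let $E_n(\cF,G)\subseteq G^{n+1}$ consist of the tuples lying in one left coset of a member of $\cF$. Deleting and repeating coordinates makes these into a simplicial space. Its terms are compact semialgebraic sets, so it is good, and we pass freely between its realization $E(\cF,G)$ and its fat realization. The quotient $B(\cF,G)$ by left translation is equivalent to the homotopy orbit space $E(\cF,G)_{hG}$.

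The closed subgroups of tori form a family $\cT$. We have $B(\cT,G)=B(2,G_0)_1$, and $E(\cT,G)=E(2,G)_1$ if $G$ is connected.

\begin{definition}
A subset $\cA\subseteq\cF$ is \emph{adapted} to $\cF$ if it is closed under conjugation and intersection, consists of finitely many conjugacy classes, and contains the maximal members of $\cF$.
\end{definition}

\begin{lemma}\label{lem:adapted}
\begin{enumerate}[(1)]
\item The closed abelian subgroups of $G$ form a family.
\item For families $\cF_1\subseteq\cF$ there is a set $\cA$ adapted to $\cF$ such that $\cA\cap\cF_1$ is adapted to $\cF_1$.
\item A member of an adapted set contains only finitely many other members.
\end{enumerate}
\end{lemma}
\begin{proof}
For a representation $V$ let $\mathcal S(V)$ be the set of pointwise stabilizers of subspaces of $V$. It is closed under conjugation and intersection. Its members are isotropy groups of $V^{\dim V}$, so they fall into finitely many conjugacy classes.

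Fix an embedding $G\subseteq U(m)$. A maximal abelian subgroup is its own centralizer, so it lies in $\mathcal S(\mathrm{End}(\C^m))$. This proves (1). Every closed subgroup is the stabilizer of a vector in some representation. We can therefore choose $V$ so that $\mathcal S(V)$ contains the maximal members of both families, and $\cA=\mathcal S(V)\cap\cF$ proves (2). For (3), diagonalize $A\in\cA$ on $\C^m$. A homomorphism $A'\to A$ given by conjugation is determined by an ordering of the $m$ weights of $A'$, so $A$ contains finitely many conjugates of each $A'$.
\end{proof}

Given an adapted set $\cA$, let
\[
X_k=\{(A_0<\dots<A_k,\,gA_0)\mid A_i\in\cA,\ g\in G\}\,.
\]
The $i$-th face map omits $A_i$, and for $i=0$ it also replaces $gA_0$ by $gA_1$. An element $(a,b)\in G\times G$ acts by conjugating the chain by $b$ and sending $gA_0$ to $agA_0b^{-1}$. We call the action of $G\times 1$ the \emph{left action}. By Lemma \ref{lem:adapted}, $X_k$ is a finite union of orbits, and we topologize it as their disjoint union. It is empty for large $k$. Put
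\[
X(\cA)=\fat{X_\bullet}\,.
\]
This space and its fixed sets are built from finitely many pieces $M\times\Delta^k$, with $M$ a closed manifold acted on smoothly. By equivariant triangulation \cite{Illman}, they are finite complexes up to equivariant homotopy for all the actions considered below.

The next proposition is a version of the homotopy colimit decompositions of Adem and G\'omez \cite{AG} and of Okay and Williams \cite{OW}.

\begin{proposition}\label{prop:model}
There is a natural zigzag of weak equivalences between $X(\cA)$ and $E(\cF,G)$, equivariant for the left action of $G$.
\end{proposition}
\begin{proof}
Let $Y_{k,n}$ be the closed manifold of all $(A_0<\dots<A_k;g_0,\dots,g_n)$ with $g_0A_0=\dots=g_nA_0$. Forgetting data gives equivariant maps
\[
X(\cA)\longleftarrow\fat{Y_{\bullet,\bullet}}\longrightarrow\fat{E_\bullet(\cF,G)}\,.
\]
For fixed $k$, the map $\fat{Y_{k,\bullet}}\to X_k$ is a fiber bundle with contractible fibers $EA_0$. For fixed $n$, the map $\fat{Y_{\bullet,n}}\to E_n(\cF,G)$ is a surjection of compact Euclidean neighborhood retracts. Its fiber over $(g_0,\dots,g_n)$ is the realization of the chains of members of $\cA$ containing all $g_i^{-1}g_j$. There is a least such member, so the fiber is a cone. A proper surjection of Euclidean neighborhood retracts with contractible fibers is a homotopy equivalence \cite{Lacher}. Hence both maps are realizations of levelwise weak equivalences.
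\end{proof}

\begin{lemma}\label{lem:isogeny}
Let $q\co H\to G$ be a homomorphism of compact connected Lie groups with central kernel and $G=q(H)Z(G)$. Let $\cF$ be a family in $G$ whose maximal members contain $Z(G)$ and have abelian preimages. Let $q^*\cF$ be the family generated by these preimages. Then $E(q^*\cF,H)\to E(\cF,G)$ is a weak equivalence.
\end{lemma}
\begin{proof}
Take a set adapted to $\cF$ and keep only the members containing $Z(G)$. The result $\cA$ is still adapted. The map $A\mapsto q^{-1}(A)$ identifies $\cA$ with a set adapted to $q^*\cF$, and $H/q^{-1}(A)\cong G/A$. So the two finite models coincide.
\end{proof}

In particular, $E(2,G)\simeq E(2,G')$ and $E(2,G)_1\simeq E(2,\widetilde G)_1$ for connected $G$ (compare \cite{Vill,AGG}). We now show that a family can be enlarged in finite index without affecting most primes.

\begin{proposition}\label{prop:compare}
Let $\cF_1\subseteq\cF$ be families. Suppose that each member of $\cF$ has a subgroup in $\cF_1$ of finite index prime to $p$. Then $B(\cF_1,G)\to B(\cF,G)$ is an isomorphism on $\Z_{(p)}$-homology. If $G$ is connected, so is $E(\cF_1,G)\to E(\cF,G)$.
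\end{proposition}
\begin{proof}
Homology is taken with coefficients in $\Z_{(p)}$. Write $\Phi(A)=(G/A)_{hG}\simeq BA$ for the first assertion and $\Phi(A)=G/A$ for the second. If $A''\subseteq A'$ are abelian and the index is finite and prime to $p$, then $\Phi(A'')\to\Phi(A')$ is a homology isomorphism. For classifying spaces this holds because $A'/A''$ acts trivially on $H_*(BA'')$. For coset spaces it then follows from the fibrations $G\to G/A\to BA$, whose monodromy is trivial when $G$ is connected.

Choose $\cA$ as in Lemma \ref{lem:adapted} (2). Pass from $\cA\cap\cF_1$ to $\cA$ by adding one conjugacy class at a time, smaller subgroups first. Let $\mathcal P$ be the finite poset of members of $\cA$ contained in a newly added group $A$. The new simplices are the chains ending in a conjugate of $A$. By excision, the relative homology of this step is that of a bundle over $G/N_G(A)$ with fiber the pair
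\[
\Bigl(\hocolim_{\mathcal P}\Phi,\ \hocolim_{\mathcal P\setminus\{A\}}\Phi\Bigr)\,.
\]
It suffices to show that this pair is acyclic.

Intersecting $A$ with a suitable maximal member of $\cF_1$ gives a group $A^\flat\in\cA\cap\cF_1$ of finite index prime to $p$ in $A$. It is a proper subgroup, since $A\notin\cF_1$. Let $\mathcal Q$ be either $\mathcal P$ or $\mathcal P\setminus\{A\}$, and define $r\co\mathcal Q\to\mathcal P_{\leqslant A^\flat}$ by $r(A')=A'\cap A^\flat$. The index of $r(A')$ in $A'$ divides $[A:A^\flat]$, so $\hocolim_{\mathcal Q}\Phi r\to\hocolim_{\mathcal Q}\Phi$ is a homology isomorphism. The map $r$ is homotopy cofinal, because $\{A'\mid C\leqslant r(A')\}$ has least element $C$. Hence $\hocolim_{\mathcal Q}\Phi r\simeq\Phi(A^\flat)$. Thus $\Phi(A^\flat)$ maps by a homology isomorphism to both members of the pair.
\end{proof}

\section{Commuting pairs and commuting triples}\label{sec:triples}

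In this section $G$ is connected. The low-dimensional homotopy groups of $E(2,G)$ will be expressed through the simplicial set of components $\Pi=\pi_0(C_\bullet(G))$.

\begin{lemma}\label{lem:Pi}
The spaces $B(2,G)$ and $E(2,G)$ are simply connected, and $\pi_2(E(2,G))\cong H_2(\Pi)$. If $G$ is simply connected, then $\pi_3(E(2,G))\cong H_3(\Pi)$. The space $E(2,G)_1$ is always $3$-connected.
\end{lemma}
\begin{proof}
Write $B=B(2,G)$ and $E=E(2,G)$. As $C_0(G)$ is a point and $C_1(G)=G$ is connected, $B$ is simply connected. The composite $\Sigma G\to B\to BG$ is adjoint to an equivalence, so $\pi_i(B)\cong\pi_i(BG)\oplus\pi_i(E)$. In particular $E$ is simply connected.

Consider the spectral sequence $E^2_{a,b}=H_a(H_b(C_\bullet(G)))\Rightarrow H_{a+b}(B)$. Its bottom row is $H_*(\Pi)$, and $E^2_{0,b}=0$ for $b>0$. It gives an exact sequence
\[
H_1(G)\to H_2(B)\to H_2(\Pi)\to 0\,,
\]
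whose first map is split by $H_2(B)\to H_2(BG)$. Thus $H_2(\Pi)$ is isomorphic to the kernel of the latter map, which is $\pi_2(E)$.

If $G$ is simply connected, then $H_1(G)=H_2(G)=0$, and $C_2(G)$ is connected \cite{Borel} and simply connected \cite{GPS}. Hence $B$ is $2$-connected and $E^2_{1,1}=E^2_{1,2}=E^2_{2,1}=0$. It follows that $\pi_3(E)\cong H_3(B)\cong H_3(\Pi)$. The same argument applies to $E(2,G)_1\simeq E(2,\widetilde G)_1$, with $\Pi$ replaced by a point.
\end{proof}

We use two results of Borel, Friedman and Morgan about a simple, simply connected compact group $H$.
\begin{enumerate}[(a)]
\item For each $c\in Z(H)$, the space of pairs with commutator $c$ is non-empty and connected \cite[Theorem 1.3.1]{BFM}.
\item The Chern--Simons invariant of flat bundles on the $3$-torus is constant on the components of $C_3(H)$. It induces a bijection from $\pi_0(C_3(H))$ onto the set $\Theta\subset\Q/\Z$ of elements whose order divides a coroot integer of $H$ \cite[Theorems 1.4.1 and 1.8.1]{BFM}.
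\end{enumerate}

\begin{proposition}\label{prop:H2}
If $G$ is semisimple, then $H_2(\Pi)\cong\pi_1(G)$.
\end{proposition}
\begin{proof}
Regard $\pi_1(G)$ as a subgroup of $Z(\widetilde G)$, written additively. For commuting $x,y\in G$ let $\omega(x,y)\in\pi_1(G)$ be the commutator of lifts to $\widetilde G$. This pairing is bilinear on every abelian subgroup. By (a) it induces a bijection $\Pi_2\cong\pi_1(G)$. Since $\Pi_1$ is a point, $H_2(\Pi)$ is generated by symbols $[a]$, $a\in\pi_1(G)$, subject to $[0]=0$ and
\[
[\omega(y,z)]-[\omega(xy,z)]+[\omega(x,yz)]-[\omega(x,y)]=0
\]
for all commuting triples $(x,y,z)$. By bilinearity, $[a]\mapsto a$ defines a surjection onto $\pi_1(G)$.

To prove injectivity we need the relations $[a+b]=[a]+[b]$. They follow if for all $a,b\in Z(\widetilde G)$ there are $x,y,z\in\widetilde G$ with $[x,y]=a$, $[x,z]=b$ and $[y,z]=1$. This can be checked in each simple factor. If the center is cyclic with generator $c$, choose $x,w$ with $[x,w]=c$ and take for $y$ and $z$ suitable powers of $w$. The only factors with non-cyclic center are the groups $Spin(4n)$. The homomorphism $SU(2)^{2n}=Spin(4)^n\to Spin(4n)$ has finite kernel and an image of maximal rank. So $a$ and $b$ come from central elements of $SU(2)^{2n}$, and there the problem has already been solved.
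\end{proof}

\begin{proposition}\label{prop:H3}
If $G$ is simple and simply connected, with Dynkin index $d$, then the Chern--Simons invariant induces an isomorphism $H_3(\Pi)\cong\frac1d\Z/\Z$.
\end{proposition}
\begin{proof}
The invariant $\CS(x,y,z)$ is obtained by pulling back the Cheeger--Simons class in $H^3(BG^\delta;\R/\Z)$ along the homomorphism $\Z^3\to G$ and evaluating on the fundamental class \cite{CS}. As $H_3(\Z^n)=\Lambda^3\Z^n$ naturally, $\CS$ is alternating and trilinear on every abelian subgroup of $G$.

Since $\Pi_2$ is a point, (b) shows that $H_3(\Pi)$ is generated by symbols $[\theta]$, $\theta\in\Theta$. The relations are $[0]=0$ and the boundaries of commuting $4$-tuples. A trilinear function is a cocycle on the bar complex, so $[\theta]\mapsto\theta$ defines a homomorphism. Its image is the subgroup generated by $\Theta$, which is $\frac1d\Z/\Z$.

Let $\CS(x,y,z)=\theta$ and $a,b\in\Z$. The five faces of $(x,y,z^a,z^b)$ are
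\[
(y,z^a,z^b),\quad(xy,z^a,z^b),\quad(x,yz^a,z^b),\quad(x,y,z^{a+b}),\quad(x,y,z^a)\,,
\]
with invariants $0$, $0$, $b\theta$, $(a+b)\theta$ and $a\theta$. Hence $[(a+b)\theta]=[a\theta]+[b\theta]$, so the symbol is additive on every cyclic group contained in $\Theta$. In particular, $[\theta]$ is the sum of the symbols of the primary components of $\theta$. For each prime $p$, the elements of $\Theta$ of $p$-power order form a cyclic group whose order is the $p$-part of $d$. Therefore $H_3(\Pi)$ has at most $d$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
By Lemma \ref{lem:isogeny} we may assume that $G$ is semisimple. Part (1) follows from Lemma \ref{lem:Pi} and Proposition \ref{prop:H2}. The functor $E(2,-)$ preserves products, so for simply connected $G$ part (2) follows from Lemma \ref{lem:Pi} and Proposition \ref{prop:H3}.

In general put $r=|\pi_1(G)|$, and let $\cF_1$ be the family of closed subgroups of $G$ whose preimage in $\widetilde G$ is abelian. Then $E(\cF_1,G)\simeq E(2,\widetilde G)$ by Lemma \ref{lem:isogeny}. For a closed abelian $A\subseteq G$, the pairing $\omega$ vanishes on the subgroup of $r$-th powers. This subgroup therefore lies in $\cF_1$, and its index is finite and divides a power of $r$. By Proposition \ref{prop:compare}, the map of simply connected spaces $E(2,\widetilde G)\to E(2,G)$ is a $p$-local equivalence for all $p\nmid r$. This completes (2).

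If $E(2,G)$ is $3$-connected, then by (1) and (2) the group $G$ is a product of groups $SU(n)$ and $Sp(n)$. Commuting elements in these groups lie in a torus, so $E(2,G)=E(2,G)_1$. For each simple factor, $\pi_4(B(2,\widetilde G_i)_1)\cong\Z^2$ by \cite{AGG}, and hence $\pi_4(E(2,\widetilde G_i)_1)\cong\Z$.
\end{proof}

\section{The proof of Theorem \ref{thm:homology}}\label{sec:homology}

We first dispose of the exotic components. Here $G$ need not be connected.

\begin{proposition}\label{prop:exotic}
Let $G$ be a compact Lie group and $p$ a prime which neither divides $|\pi_0(G)|$ nor is a torsion prime of $G_0$. Then $B(2,G_0)_1\to B(2,G)$ is an isomorphism on $\Z_{(p)}$-homology. In particular, it is always an isomorphism on rational homology.
\end{proposition}
\begin{proof}
Let $A\subseteq G$ be closed and abelian, and let $A'\subseteq A$ be the preimage of the Sylow $p$-subgroup of $\pi_0(A)$. It has finite index prime to $p$. It is the closure of an increasing union of finite $p$-groups, and these lie in $G_0$. Since $p$ is not a torsion prime, every finite abelian $p$-subgroup of $G_0$ lies in a torus \cite{Borel}, \cite[Theorem 2.28]{Steinberg}. The space of maximal tori is compact, so $A'$ lies in a torus too. Now apply Proposition \ref{prop:compare} with $\cF_1=\cT$.
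\end{proof}

For the rest of this section $G$ is connected, and homology and cohomology have coefficients in $\Fp$ unless indicated otherwise. We call a space \emph{even} if its cohomology vanishes in odd degrees. A fibration with even fiber and even, simply connected base has even total space. The following lemma is a consequence of the localization theorem.

\begin{lemma}\label{lem:even}
Let $K$ be a torus, possibly trivial, and $Z$ a finite $(K\times S^1)$-complex. Let $V\subset S^1$ be the subgroup of order $p$. If $Z_{hK}$ is even, then so are $(Z^V)_{hK}$ and $(Z^{S^1})_{hK}$.
\end{lemma}
\begin{proof}
Put $\mathbb T=K\times S^1$, so that $H^*(B\mathbb T)=H^*(BK)[u]$. The space $Z_{h\mathbb T}$ is even. Let $\Sigma$ be the multiplicative set generated by the classes $u+\lambda$ with $\lambda\in H^2(BK)$. If a closed subgroup $J\subset\mathbb T$ does not contain $V$, some character of $\mathbb T$ is trivial on $J$ but not on $V$. Its Chern class is a unit multiple of an element of $\Sigma$, and it vanishes in $H^*(BJ)$. Induction over the cells outside $Z^V$ gives
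\[
\Sigma^{-1}H^*_{\mathbb T}(Z^V)\cong\Sigma^{-1}H^*_{\mathbb T}(Z)\,,
\]
so the left side vanishes in odd degrees.

The circle bundle $(Z^V)_{h(K\times V)}\to(Z^V)_{h\mathbb T}$ has Euler class $pu=0$. Thus $H^*_{\mathbb T}(Z^V)$ embeds in $H^*_K(Z^V)\otimes H^*(BV)$. On this module each $u+\lambda$ acts injectively, because $H^*(BV)$ is free over $\Fp[u]$. So $H^*_{\mathbb T}(Z^V)$ embeds in its localization and vanishes in odd degrees. As $u$ acts injectively, the Gysin sequence gives $H^*_K(Z^V)\cong H^*_{\mathbb T}(Z^V)/u$, which proves the first claim.

Now repeat the argument with $S^1/V$ acting on $Z^V$, and so on. For large $j$, the fixed set of the subgroup of order $p^j$ is $Z^{S^1}$.
\end{proof}

\begin{proposition}\label{prop:reduce}
Suppose that $p$ divides $|W|$, and let $K$ be either $1$ or $T$. If $E(2,G)_{hK}$ is even, then there is a closed connected subgroup $L\supseteq T$, with $L'$ isomorphic to $SU(p)$ or $PU(p)$, such that $E(2,L)_{hK}$ is even.
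\end{proposition}
\begin{proof}
We make the reduction used in \cite[Section 4]{GH}. Some simple factor has Weyl group of order divisible by $p$. Its Dynkin diagram has a subdiagram of type $A_{p-1}$, unless the factor is $\mathrm G_2$ and $p=3$. When there is such a subdiagram, let $H\subseteq T$ be the identity component of the common kernel of its roots. In the exceptional case $G$ is the product of $\mathrm G_2$ and a complementary factor. We then let $H$ be the product of the center of $SU(3)\subset\mathrm G_2$ and a maximal torus of that factor. In both cases the centralizer $L=C_G(H)$ is connected and of type $A_{p-1}$.

Let $X=X(\cA)$, where $\cA$ is the set of abelian members of $\mathcal S(V)$ for a sufficiently large representation $V$, as in Lemma \ref{lem:adapted}. The group $H\times H$ is generated by circles in $T\times T$ and by subgroups of order $p$ of such circles. These commute with the left action of $K$. By Proposition \ref{prop:model} and repeated use of Lemma \ref{lem:even}, the space $(X^{H\times H})_{hK}$ is even.

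A simplex $(A_0<\dots<A_k,gA_0)$ is fixed by $H\times H$ precisely when $A_0$ contains both $H$ and $g^{-1}Hg$. In that case all $A_i$ lie in $L$. The homomorphism $h\mapsto g^{-1}hg$ depends only on the coset $gA_0$ and is unchanged by the face maps. We obtain a continuous map
\[
X^{H\times H}\to\mathrm{Hom}(H,L)\,.
\]
Nearby homomorphisms from a compact group to a Lie group are conjugate, so the central inclusion $H\to L$ is an isolated point. Its preimage is therefore open and closed. It consists of the fixed simplices with $g\in L$, so it is the model $X(\cA_L)$ formed in $L$ from $\cA_L=\{A\in\cA\mid A\supseteq H\}$.

The set $\cA_L$ is adapted to the family of all closed abelian subgroups of $L$. Indeed, a maximal abelian subgroup of $L$ contains $H$ and is maximal abelian in $G$. There are finitely many $L$-conjugacy classes, because $\cA_L\subseteq\mathcal S(V|_L)$. By Proposition \ref{prop:model}, $E(2,L)_{hK}$ is equivalent to a union of components of $(X^{H\times H})_{hK}$.
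\end{proof}

It remains to find odd-dimensional cohomology in type $A_{p-1}$. It will come from the maximal tori on which a regular element of order $p$ acts as a $p$-cycle.

\begin{proposition}\label{prop:base}
Let $p$ be odd, and let $L$ be a compact connected Lie group with $L'\cong SU(p)$ and maximal torus $T$. Then $E(2,L)_{hT}$ is not even.
\end{proposition}
\begin{proof}
For an unordered orthogonal decomposition $D$ of $\C^p$, let $A_D\subset PU(p)$ be the torus of elements acting by a scalar on each summand. These tori form a set adapted to $\cT$. Let $X$ be the corresponding model, and let $\bar T\subset PU(p)$ be the diagonal torus. Every abelian subgroup of $L$ lies in a torus. Lemma \ref{lem:isogeny}, applied to $L\to PU(p)$, therefore gives $E(2,L)_{hT}\simeq X_{hT}$, where $T$ acts through $\bar T$.

Suppose that this space is even. Let $T\times\bar T$ act through the multiplication map to $\bar T$. Then $X_{h(T\times\bar T)}\simeq X_{h\bar T}\times BT$ fibers over $B\bar T$ with fiber $X_{hT}$, so $X_{h\bar T}$ is even. Let $\zeta=e^{2\pi i/p}$ and
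\[
c=\mathrm{diag}(1,\zeta,\dots,\zeta^{p-1})\in\bar T\,.
\]
This element has order $p$ and lies on a circle in $\bar T$. Let $F\subseteq X$ be the fixed set of $(c,c)$. By Lemma \ref{lem:even}, $F_{h\bar T}$ is even. We will show that $H_3(F_{h\bar T})\neq0$.

A simplex is fixed when its decompositions are $c$-invariant and its coset is invariant under conjugation by $c$. Since $p$ is prime, $c$ either preserves each summand of an invariant decomposition, or the decomposition consists of $p$ lines which $c$ permutes cyclically. We call the latter decompositions \emph{cyclic}. A cyclic decomposition has no proper refinement, and the only invariant decomposition strictly coarser than it is the trivial one. A line generates a cyclic decomposition exactly when all coordinates of a spanning vector have the same absolute value. So the space $M$ of cyclic decompositions is $\bar T/\langle c\rangle$, a torus of dimension $p-1\geqslant2$.

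Let $U$ be the centralizer of $c$ in $PU(p)$, which has identity component $\bar T$. It is the space of fixed vertices belonging to the trivial decomposition. Let $F_1\supseteq U$ be the union of the fixed simplices that involve no cyclic decomposition. Let $F_2$ be the space of fixed vertices $(D,gA_D)$ with $D\in M$. By the previous paragraph, $F$ is the double mapping cylinder of
\[
F_1\longleftarrow M\times U\longrightarrow F_2\,,
\]
where the left map is the projection to $U$ and the right map is $(D,g)\mapsto(D,gA_D)$.

For $D=\{\ell,c\ell,\dots,c^{p-1}\ell\}$, let $u_D\in A_D$ act on $c^j\ell$ by $\zeta^j$. As an element of $PU(p)$ it is independent of the choice of $\ell$, and it is continuous in $D$. In $U(p)$ we have $cu_Dc^{-1}=\zeta^{-1}u_D$. So all $u_D$ lie in one component $U'\neq\bar T$ of $U$. The map
\[
h\co M\times\bar T\to M\times U'\,,\qquad(D,g)\mapsto(D,gu_D)\,,
\]
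is a homeomorphism. It is equivariant for the left action of $\bar T$, and it commutes with the maps to $F_2$.

Now $\bar T$ acts freely and transitively on each component of $U$. Hence $H_2(U_{h\bar T})=0$, and we may choose a non-zero class $m\in H_2((M\times\bar T)_{h\bar T})\cong H_2(M)$. The classes $m$ and $h_*m$ live on different components, so $m-h_*m\in H_2((M\times U)_{h\bar T})$ is non-zero. It maps to zero in the homology of both $(F_1)_{h\bar T}$ and $(F_2)_{h\bar T}$. The Mayer--Vietoris sequence gives $H_3(F_{h\bar T})\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homology}]
The spaces in (1) are simply connected, and $B(2,G)_1\to B(2,G)$ is a map over $BG$. So its two assertions are equivalent. If $p$ is not a torsion prime, they hold by Proposition \ref{prop:exotic}. If $p$ is a torsion prime, Theorem \ref{thm:homotopy} gives $p$-torsion in $\pi_2$ or $\pi_3$ of $E(2,G)$, whereas $E(2,G)_1$ is $3$-connected by Lemma \ref{lem:Pi}.

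For (2), part (1) lets us pass to the identity components, where we argue as in \cite[Section 7]{AG}. By Baird's theorem \cite{Baird}, conjugation $G/T\times_WT^n\to C_n(G)_1$ is an isomorphism on cohomology with the given coefficients. Hence so is $G/T\times_WBT\to B(2,G)_1$. Pulling back the principal bundle $E(2,G)_1$, which is trivial in each simplicial degree, we obtain a cohomology isomorphism to $E(2,G)_1$. Its source is equivalent to the space $(G/T\times G/T)/W$ of cosets of maximal tori. The formulas follow.

We turn to (3). Both $E(2,G)$ and $B(2,G)$ have finite type, and by (2) their rational cohomology vanishes in odd degrees. So each is free of $p$-torsion exactly when it is even. By (2) this is the case if $p\nmid|W|$.

Suppose that $p$ divides $|W|$. If $p=2$, assume that $E(2,G)$ is even and put $K=1$. If $p$ is odd, assume that one of $E(2,G)$ and $B(2,G)$ is even and put $K=T$. The fibrations
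\[
E(2,G)\to E(2,G)_{hT}\to BT\qquad\text{and}\qquad G/T\to E(2,G)_{hT}\to B(2,G)
\]
show that $E(2,G)_{hK}$ is even in every case. Let $L$ be the subgroup given by Proposition \ref{prop:reduce}. We check that $E(2,L)_{hK}$ cannot be even.

If $L'\cong PU(p)$, then $\pi_2(E(2,L))\cong\Z/p$ injects into $\pi_2$ of the simply connected space $E(2,L)_{hK}$. So this space has non-zero cohomology in degree $3$. If $L'\cong SU(2)$, then $E(2,L)\simeq S^4\vee\Sigma^4\R P^2$ by Lemma \ref{lem:isogeny} and \cite{lowdim}, and this is not even at $2$. If $L'\cong SU(p)$ with $p$ odd, Proposition \ref{prop:base} applies.
\end{proof}

\section{Commuting transition functions}\label{sec:bundles}

For a finite group $P$, let $EP^{(k)}$ be the $k$-skeleton of a contractible free $P$-complex of finite type. The next lemma and its proof follow Jackowski \cite{Jackowski}.

\begin{lemma}\label{lem:fixed}
Let $P$ be a finite $p$-group and $Z$ a finite $P$-complex with $Z^P=\emptyset$. For large $k$ there is no $P$-map $EP^{(k)}\to Z$.
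\end{lemma}
\begin{proof}
Choose a non-zero element $\xi$ of the Burnside ring $A(P)$ that restricts to zero on every proper subgroup. By induction over the cells, some power $\xi^n$ vanishes in the equivariant stable cohomotopy ring $\pi^0_P(Z)$. A map $EP^{(k)}\to Z$ would make $\xi^n$ vanish in $\pi^0_P(EP^{(k)})$. But $\xi^n\neq0$, as $A(P)$ is reduced. For a $p$-group, Carlsson's theorem \cite{Carlsson} implies that $A(P)\to\lim_k\pi^0_P(EP^{(k)})$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundles}]
Only one implication needs proof. Assume that all principal $G$-bundles over finite complexes are transitionally commutative, and let $X=X(\cA)$ be a finite model of $E(2,G)$. The total space of such a bundle maps equivariantly to $E(2,G)$, and hence to $X$ by Proposition \ref{prop:model}. Applying this to $G\times_\Gamma E\Gamma^{(k)}$ we obtain a $\Gamma$-map
\[
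f\co E\Gamma^{(k)}\to X
\]
for every finite subgroup $\Gamma\subseteq G$ and every $k$. The isotropy groups of the left action on $X$ are abelian. By Lemma \ref{lem:fixed}, every finite $p$-subgroup of $G$ is therefore abelian.

It follows that $G_0$ is a torus, since $SU(2)$ and $SO(3)$ both contain non-abelian groups of order $8$. Choose a finite subgroup $\Gamma$ with $G=G_0\Gamma$. A Sylow $p$-subgroup of $\Gamma$ and the $p^j$-torsion of $G_0$ generate a finite $p$-group, so they commute. By density $G_0$ is central. The Sylow subgroups of $\Gamma$ are abelian, so it remains to prove that $\Gamma$ is nilpotent.

We may now take for $\cA$ the finite set of abelian subgroups containing $G_0$, so that
\[
X=\hocolim_{A\in\cA}\ \Gamma/(A\cap\Gamma)\,.
\]
Fix a prime $p$, and an integer $m$ congruent to $1$ modulo the $p$-part of $|\Gamma|$ and divisible by its prime-to-$p$ part. Put $\Delta(A)=\{(a,a^m)\mid a\in A\cap\Gamma\}$ and
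\[
\widetilde X=\hocolim_{A\in\cA}\ (\Gamma\times\Gamma)/\Delta(A)\,.
\]
This is a finite complex on which $1\times\Gamma$ acts freely, with quotient $X$. Choose $k\geqslant2$ so large that Lemma \ref{lem:fixed} applies to all subgroups of $\Gamma\times\Gamma$ of prime power order without fixed points in $\widetilde X$.

As $E\Gamma^{(k)}$ is simply connected, $f$ lifts to a map $\tilde f$ into $\widetilde X$. Uniqueness of lifts yields an endomorphism $\psi$ of $\Gamma$ with $\tilde f(\gamma e)=(\gamma,\psi(\gamma))\tilde f(e)$. By the choice of $k$, the graph of $\psi$ over any Sylow subgroup fixes a point of $\widetilde X$. It is thus conjugate into some $\Delta(A)$. Hence $\psi(\gamma)$ is conjugate to $\gamma^m$ for every $\gamma$ of prime power order.

So $\ker\psi$ contains no element of order $p$, and it contains all Sylow subgroups for the other primes. It is therefore a normal $p$-complement. A finite group with a normal $p$-complement for every $p$ is nilpotent.
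\end{proof}

\section{The restricted commutator map and further questions}\label{sec:final}

The commutator induces a map $\bar c\co G^2/C_2(G)\to G'$. Its suspension is the restriction to a $1$-skeleton of the map $E(2,G)\to BG'$ constructed in \cite{AGV}. Question 22 of that paper asks when this suspension splits. For connected groups the example found there is essentially the only one.

\begin{proposition}
For a compact connected Lie group $G$, the map $\Sigma\bar c$ has a section up to homotopy if and only if $G'$ is trivial or isomorphic to $SU(2)$.
\end{proposition}
\begin{proof}
For $G'\cong SU(2)$ a section is obtained by naturality from the proof of \cite[Lemma 17]{AGV}. Conversely, a section makes $\bar c^*\co\widetilde H^*(G';\Q)\to H^*(G^2,C_2(G);\Q)$ injective. The ring $H^*(G;\Q)$ is generated by primitive classes and surjects onto $H^*(G';\Q)$. Hence the commutator $c\co G^2\to G'$ is zero on reduced rational cohomology. For classes $x,y$ of positive degree we get
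\[
\bar c^*(xy)=c^*(x)\cdot\bar c^*(y)=0\,,
\]
so $xy=0$. Thus $G'$ has rank at most one. If $G'\cong SO(3)$, then $G$ retracts onto $G'$, and there would be a section for $SO(3)$. This is ruled out in \cite[Section 5]{AGV}.
\end{proof}

Two cases are left open by our theorems. The proof of Proposition \ref{prop:base} needs a two-dimensional class in a torus of dimension $p-1$, and so gives nothing at $p=2$.

\begin{question}
For which compact connected Lie groups is $H_*(B(2,G);\Z)$ free of $2$-torsion?
\end{question}

The other case concerns the primes dividing $|\pi_1(G')|$. At these primes $\pi_2(E(2,G))$ is non-zero, and the Hurewicz theorem no longer gives access to the next homotopy group.

\begin{question}
What is $\pi_3(E(2,G))$ when $G'$ is not simply connected?
\end{question}

\begin{thebibliography}{99}
\small

\bibitem{AH} H. Abels and S. Holz, \emph{Higher generation by subgroups}, J. Algebra 160 (1993), 310--341.

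\bibitem{ACT} A. Adem, F. R. Cohen and E. Torres-Giese, \emph{Commuting elements, simplicial spaces and filtrations of classifying spaces}, Math. Proc. Cambridge Philos. Soc. 152 (2012), 91--114.

\bibitem{AG} A. Adem and J. M. G\'omez, \emph{A classifying space for commutativity in Lie groups}, Algebr. Geom. Topol. 15 (2015), 493--535.

\bibitem{AGG} A. Adem, J. M. G\'omez and S. Gritschacher, \emph{On the second homotopy group of spaces of commuting elements in Lie groups}, arXiv:2009.09045.

\bibitem{lowdim} O. Antol\'in-Camarena, S. Gritschacher and B. Villarreal, \emph{Classifying spaces for commutativity of low-dimensional Lie groups}, arXiv:1802.03632.

\bibitem{AGV} O. Antol\'in-Camarena, S. Gritschacher and B. Villarreal, \emph{Higher generation by abelian subgroups in Lie groups}, arXiv:2009.12257.

\bibitem{Baird} T. Baird, \emph{Cohomology of the space of commuting $n$-tuples in a compact Lie group}, Algebr. Geom. Topol. 7 (2007), 737--754.

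\bibitem{Borel} A. Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. 13 (1961), 216--240.

\bibitem{BFM} A. Borel, R. Friedman and J. W. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. 157 (2002), no. 747.

\bibitem{Carlsson} G. Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. 120 (1984), 189--224.

\bibitem{CS} J. Cheeger and J. Simons, \emph{Differential characters and geometric invariants}, Lecture Notes in Math. 1167, Springer, 1985, 50--80.

\bibitem{GPS} J. M. G\'omez, A. Pettet and J. Souto, \emph{On the fundamental group of $\mathrm{Hom}(\Z^k,G)$}, arXiv:1006.3055.

\bibitem{GH} S. Gritschacher and C. Hone, \emph{Torsion primes for spaces of commuting elements in Lie groups}, arXiv:2608.21191.

\bibitem{Illman} S. Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. 262 (1983), 487--501.

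\bibitem{Jackowski} S. Jackowski, \emph{A fixed-point theorem for $p$-group actions}, Proc. Amer. Math. Soc. 102 (1988), 205--208.

\bibitem{Jana} S. Jana, \emph{On the cohomology of the total space of classifying space for commutativity in $U(3)$}, arXiv:2106.09195.

\bibitem{Lacher} R. C. Lacher, \emph{Cell-like mappings. I}, Pacific J. Math. 30 (1969), 717--731.

\bibitem{OW} C. Okay and B. Williams, \emph{On the mod-$\ell$ homology of the classifying space for commutativity}, arXiv:1812.00142.

\bibitem{Steinberg} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. 15 (1975), 63--92.

\bibitem{Vill} B. Villarreal, \emph{On the second homotopy group of the classifying space for commutativity in Lie groups}, arXiv:2110.13109.

\end{thebibliography}

\end{document}
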